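\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pd}{\partial}

\title[Sharp Brill--Noether bounds on a graph]{Sharp Brill--Noether bounds
for squarefree modules on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Brill--Noether existence theorem in every rank for squarefree
Cohen--Macaulay modules on a two-connected graph. We show that the largest
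gonality in genus $g$ is asymptotic to the largest girth of a trivalent graph
of genus $g$, we find the asymptotically sharp bound in large rank, and we
compute the Clifford index of every two-connected trivalent graph.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. The squarefree modules of
K.\ Yanagawa \cite{Ya} are multigraded modules over a polynomial ring, each
supported on a simplicial complex. G.\ Fl{\o}ystad and H.\ Lohne \cite{FL}
found that the Cohen--Macaulay ones supported on a graph behave much like line
bundles on a curve. They proved versions of the theorems of Riemann--Roch and
Clifford, defined the $g^r_d$'s of a two-connected graph, and showed that the
gonality in genus $g$ obeys the classical bound $\lfloor (g+3)/2\rfloor$.
Their theory is distinct from the divisor theory of M.\ Baker and S.\ Norine
\cite{BN}, and nothing below concerns the latter.

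In this paper we first extend the gonality bound to all ranks. Every
two-connected graph of genus $g\ge 2$ has a $g^r_d$ as soon as $r\ge0$,
$0\le d\le 2g-2$ and
\[ g-(r+1)(g-d+r)\ge 0 \]
(Theorem \ref{Existence}). We then look for the best possible bound. Let
$\gamma_r(g)$ be the least $d$ such that every two-connected graph of genus $g$
has a $g^r_e$ for some $e\le d$, and let $w(g)$ be the largest girth of a
trivalent multigraph on $2g-2$ vertices. The inequalities
$\gamma_1(g)\le w(g)\le 2\log_2 g$ are implicit in \cite[Section 5]{FL}, but no
lower bound growing with $g$ is given there. We prove (Theorem \ref{Gonality})
that for large $g$
\[ \gamma_1(g)\ \ge\ \min\bigl\{\,w(g),\
\lfloor 2\log_2 g-4\log_2\log_2 g\rfloor-20\,\bigr\}. \]
So $\gamma_1(g)/w(g)\to1$, and $\gamma_1(g)=w(g)$ unless the Moore bound is
nearly attained in genus $g$. In the latter case we do not obtain equality.
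Finding the optimal constant in the gonality bound is thus equivalent to the
open problem of the asymptotic girth of trivalent graphs. In large rank we can
determine the constant (Theorem \ref{Rank}):
\[ \gamma_r(g)\sim r\log_2(g/r)\qquad\text{as } r\to\infty
\text{ and } g/r\to\infty. \]

Then we sharpen Clifford's theorem. For a two-connected trivalent graph $G$ the
theorem of \cite{FL} says that the Clifford index is non-negative. We show
(Theorem \ref{Index}) that for all $g\ge 4$
\[ \Cliff(G)=\min\bigl\{\zeta(G)-2,\ \lfloor (g-1)/2\rfloor\bigr\}, \]
where $\zeta(G)$ is the cyclic edge connectivity. An upper bound of this shape
was found by M.\ Franciosi \cite{Fr} for reduced curves without rational
components, and our contribution is the lower bound. Edge cuts also enter the
conjecture of D.\ Bayer and D.\ Eisenbud \cite{BE} on syzygies of graph curves,
see Remark \ref{Open}.

\medskip
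The paper is organized as follows. In Section \ref{prelim} we translate the
module theory into linear algebra on the cycle space. Section \ref{BNex}
contains the existence theorem.

In Section \ref{Go} we study the gonality. The main step is to make a trivalent
graph highly connected without changing its order or lowering its girth. The
closest earlier result is due to R.\ Luko\v{t}ka, E.\ M\'a\v{c}ajov\'a and
J.\ Rajn\'{\i}k \cite{LMR}. They show that cages of order less than about twice
the Moore bound have optimal cyclic connectivity, whereas we treat orders above
the Moore bound by a factor quadratic in the girth.

Section \ref{Hi} deals with higher rank, and Section \ref{Cl} with Clifford's
theorem.

\section{Preliminaries}\label{prelim}

Unless otherwise stated, $G=(V,E)$ is a simple two-connected graph of genus
$g=|E|-|V|+1\ge2$. Multigraphs may have loops and multiple edges. A
\emph{cycle} is an element of the cycle space $Z_1(G)$ over $k$, and a
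\emph{circuit} is a connected subgraph with all valencies two. We put
$\beta(H)=\dim Z_1(H)$. For a set $X$ of vertices we write $\beta(X)$ for
$\beta(G|_X)$, and $\pd X$ for the number of edges with exactly one end in $X$.

\subsection{Trivalent graphs}
In a trivalent multigraph, if $G|_X$ has $p$ components then
\begin{equation}\label{bd}
\pd X=|X|+2p-2\beta(X).
\end{equation}
Hence a non-empty set $X$ with $\pd X<|X|+2$ contains a circuit. We call $X$ a
\emph{cyclic cut}, of size $\pd X$, if both $X$ and its complement contain a
circuit. The least size of a cyclic cut is $\zeta(G)$, and $\zeta(G)=\infty$ if
there is none. By \eqref{bd} a trivalent graph with $\zeta\ge2$ is
two-connected.

The Moore bound says that a trivalent multigraph of girth $2t$ has at least
$2^{t+1}-2$ vertices, and one of girth $2t+1$ at least $3\cdot2^t-2$. So
$w(g)\le2\log_2g$. One checks that
\begin{equation}\label{moore}
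\lfloor 2\log_2 g\rfloor\le\lfloor (g+3)/2\rfloor\qquad\text{unless } g=4,6,8 .
\end{equation}
In these three genera, the only trivalent graphs of girth greater than
$\lfloor (g+3)/2\rfloor$ are $K_{3,3}$, the Petersen graph and the Heawood graph.

\subsection{Special effective modules}
Orient the edges. For a cycle $z$ and a vertex $v$ let $z_v$ be the vector of
coefficients of $z$ on the edges at $v$, signed according to the orientation.
It lies in the space $Z_v$ of vectors with coordinate sum zero. The canonical
module $\omega=\omega_{k[G]}$ has $\omega_\emptyset=Z_1(G)$, $\omega_v=Z_v$ and
$\omega_e=k$, and multiplication is restriction. By \cite[Lemma 3.1]{FL} a
squarefree Cohen--Macaulay submodule $M\subseteq\omega$ with support $G$ is the
same thing as a family of subspaces $M_v\subseteq Z_v$, with $M_e=k$ and
\[ M_\emptyset=\{z\in Z_1(G)\mid z_v\in M_v \text{ for all } v\}. \]
Its invariants are $l(M)=\dim M_\emptyset$ and $\deg M=\sum_v(\dim M_v-1)$. It
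contains a copy of $k[G]$ exactly when $M_\emptyset$ contains a cycle $u$ with
support $G$. We then say that $M$ \emph{lies over} $u$.

\begin{definition}[cf.\ \cite{FL}, Section 5]
Such a module is \emph{special and effective} if it is indecomposable and lies
over some $u$. It is then a $g^r_d$ if $\deg M=d$ and $l(M)\ge r+1$. For
$1\le r\le g-1$ let $\gon_r(G)$ be the least $d$ for which $G$ has a $g^r_d$.
The gonality is $\gon_1(G)$, and $\gamma_r(g)$ is the maximum of $\gon_r(G)$ in
genus $g$.
\end{definition}

Call a cycle $u$ \emph{indecomposable} if its support is $G$ and it is not a sum
of two non-zero cycles without a common edge. The following is essentially
\cite[Lemma 5.2]{FL}.

\begin{lemma}\label{Indec}
A module lying over an indecomposable cycle is indecomposable. A general cycle
is indecomposable. If all valencies are at most three, so is every cycle with
support $G$.
\end{lemma}

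\begin{proof}
A decomposition of the module divides $E$ into non-empty sets $E'$ and $E''$,
and writes $u$ as a sum of cycles supported on these. Since $G$ is
two-connected, some circuit has edges in both sets. So such sums form a proper
subspace of $Z_1(G)$, and a general $u$ avoids these finitely many subspaces.
If all valencies are at most three, then at a vertex where $E'$ and $E''$ meet,
one of them has a single edge, and $u$ would vanish on that edge.
\end{proof}

If $M$ lies over $u$, let $M_v^\perp$ be the orthogonal complement of $M_v$ for
the bilinear form $\sum_{e\ni v}x(e)y(e)/u_v(e)$. Since $ku_v$ and $Z_v$ are each
other's orthogonal complements, these spaces define a module $M^\perp$ lying
over $u$.

\begin{lemma}\label{Residual}
We have $\deg M^\perp=2g-2-\deg M$ and
\[ l(M)-l(M^\perp)=\deg M+1-g. \]
\end{lemma}

\begin{proof}
The first formula holds since $\dim M_v^\perp=\val(v)-\dim M_v$. The space
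$M_\emptyset$ is the kernel of the map $\bigoplus_vM_v\to k^E$ which on each edge
adds the values at its two ends. A vector $(y_e)$ annihilates the image if and
only if the chain $(y_eu_e)$ lies in $M^\perp_\emptyset$. So the difference equals
$\sum_v\dim M_v-|E|=\deg M+1-g$.
\end{proof}

By the Riemann--Roch theorem \cite[Theorem 3.2]{FL} we get
$l(M^\perp)=l(\omega_M)$, where $\omega_M$ is the canonical module of $M$.

Suppress the vertices of valency two in $G$, and replace each remaining vertex
$v$ by a tree $T_v$ with $\val(v)-2$ vertices so that all valencies become
three. We get a connected trivalent multigraph $G'$ on $2g-2$ vertices with
$Z_1(G')=Z_1(G)$. We call it a \emph{trivalent model} of $G$.

\begin{lemma}\label{Model}
Let $1\le r\le g-1$ and let $U$ be a set of vertices of $G'$ with
$\beta(U)\ge r$. Then $G$ has a $g^r_d$ with $d\le|U|$, lying over an
indecomposable cycle. If $r=1$ we may take $d$ to be at most the number of trees
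$T_v$ meeting $U$.
\end{lemma}

\begin{proof}
Choose an $r$-dimensional subspace $W\subseteq Z_1(G'|_U)$ and a general cycle
$u\notin W$. Put $M_v=ku_v+W_v$, where $W_v$ is the image of $W$ in $Z_v$. Then
$l(M)\ge r+1$, and vertices of valency two do not contribute to the degree. If
$T_v\subseteq U$, then $\dim M_v-1\le\val(v)-2=|T_v|$. Otherwise consider a
component of $T_v\cap U$, with $m$ vertices. The values of a cycle in $W$ on the
$m+2$ edges leaving it sum to zero, and vanish on an edge leading to
$T_v\setminus U$. Hence $\dim M_v-1\le\dim W_v\le|T_v\cap U|$. This gives the
first claim, and the second follows as $\dim W_v\le r$.
\end{proof}

\subsection{Cycle systems on trivalent graphs}
Let $G$ be trivalent. A \emph{cycle system} is a non-zero subspace
$\Gamma\subseteq Z_1(G)$. Its support $H$ need not be all of $G$, and has
valencies two and three. Put
\[ D(\Gamma)=\{v\mid\dim\Gamma_v=2\},\qquad d(\Gamma)=|D(\Gamma)|,\qquad
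\chi(\Gamma)=|E(H)|-|V(H)| . \]
Each edge of $H$ gives a non-zero linear form on $\Gamma$. Two edges have the
same \emph{colour} if their forms are proportional. The edges at a vertex of
$D(\Gamma)$ have three different colours, and at any other vertex the edges of
$H$ have one colour.

A \emph{piece} is a component of the subgraph formed by the edges of one colour.
The leaves of a piece $P$ are exactly its vertices in $D(\Gamma)$. Let $\nu(P)$
be their number, so $\sum_P\nu(P)=3d(\Gamma)$. Let $\Gamma(-P)$ be the hyperplane
of cycles in $\Gamma$ vanishing on $P$. Its support consists of the edges of $H$
whose colour differs from that of $P$, and no leaf of $P$ is in $D(\Gamma(-P))$.

\begin{lemma}\label{Pieces}
Suppose that $\dim\Gamma\ge2$, that $H$ is connected, and that all pieces are
trees.
\begin{itemize}
\item[1.] The number of pieces is $2d(\Gamma)-\chi(\Gamma)$, and it is at least
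three.
\item[2.] For a piece $P$ put $\Delta=d(\Gamma)-d(\Gamma(-P))$. Then
$\Delta\ge\nu(P)$ and $\chi(\Gamma)-\chi(\Gamma(-P))\le\Delta-1$.
\end{itemize}
\end{lemma}

\begin{proof}
1. The graph $H$ has $2\chi(\Gamma)$ trivalent vertices and a piece has
$\nu(P)-2$ of its own. So $\sum_P(\nu(P)-2)=2\chi(\Gamma)-d(\Gamma)$, which gives
the number. If $D(\Gamma)$ were empty there would be one colour, and
$\dim\Gamma=1$. So there are at least three colours.

2. Let $P_1,\dots,P_j$ be the pieces with the colour of $P$. Their leaves are
distinct, so $\Delta\ge\sum\nu(P_i)$. Deleting the edges and inner vertices of
$P_i$ lowers $\chi$ by $\nu(P_i)-1$.
\end{proof}

\section{The existence theorem}\label{BNex}

The classical existence theorem gives a $g^r_d$ from the degree
\[ \tau_r=g+r-\lfloor g/(r+1)\rfloor \]
onwards. Note that $\tau_1=\lfloor(g+3)/2\rfloor$. We shall find the required
modules from small subgraphs of a trivalent model.

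\begin{lemma}\label{Ear}
Let $U$ be a connected set of vertices in a trivalent multigraph on $n$
vertices. If $n-|U|<3\,\pd U$, then adding at most three vertices to $U$ gives a
connected set with larger $\beta$. If $n-|U|<\frac53\,\pd U$, two vertices suffice.
\end{lemma}

\begin{proof}
Put $b=\pd U$ and suppose that two vertices do not suffice. Then the edges
leaving $U$ end in $b$ distinct vertices which span no edge. From these, $2b$
edges lead to at least $2b/3$ further vertices. If three vertices do not
suffice, these $2b$ edges have distinct ends.
\end{proof}

\begin{lemma}\label{Small}
Let $g\ge9$, $r\ge1$ and $(r+1)^2\le g$. A connected trivalent multigraph on
$n=2g-2$ vertices has a connected set $U$ with $\beta(U)\ge r$ and
$|U|\le\tau_r$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$ take a shortest circuit and use
\eqref{moore}. Let $r\ge2$, and put $p=\lfloor g/r\rfloor$ and
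$h=\lfloor g/(r+1)\rfloor$. Since $h\ge r$ we have $r(h+1)\le g$, so $p\ge h+1$.
Enlarge the set found for $r-1$ to a connected set $U$ with exactly $\tau_{r-1}$
vertices. We may assume $\beta(U)=r-1$. Then
\[ \pd U=g-r+3-p,\qquad n-|U|=g-r-1+p, \]
and we are allowed to add $\tau_r-\tau_{r-1}=1+p-h$ vertices.

If $p\ge h+2$, the first condition of Lemma \ref{Ear} reads $2p+r<g+5$. It holds
since $g\ge rp\ge2p+r-2$. If $p=h+1$, the second condition reads $4h+r<g+5$. It
holds for $r\ge3$, since $g\ge(r+1)h\ge4h+r-3$.

There remains $r=2$ and $p=h+1$. Then $3h\le g\le2h+3$, so $g=9$, $n=16$ and
$\tau_2=8$. If the girth is at most five, start from a connected set of five
vertices containing a circuit. Either it has $\beta\ge2$, or Lemma \ref{Ear}
applies, as $11<15$.

Otherwise the girth is six. Fix an edge $xy$. The vertices within distance two
of it form a tree with $14$ vertices, having four leaves on the side of $x$ and
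four on the side of $y$. Of the $16$ other edge ends at the leaves, at most six
belong to edges going to the two remaining vertices. So at least five edges join
two leaves, and by the girth they join opposite sides. Some leaf on the side of
$x$ is therefore adjacent to two leaves on the side of $y$. These three leaves,
their parents, $x$ and $y$ form the required set.
\end{proof}

\begin{theorem}[Brill--Noether existence]\label{Existence}
Let $G$ be a two-connected graph of genus $g\ge2$. If $r\ge0$, $0\le d\le2g-2$
and $g\ge(r+1)(g-d+r)$, then $G$ has a $g^r_d$.
\end{theorem}

\begin{proof}
We find one lying over an indecomposable cycle. Enlarging the spaces $M_v$ one
dimension at a time keeps this property, does not decrease $l(M)$, and reaches
every degree from $\deg M$ to $2g-2$.

Put $h=g-d+r$. If $r=0$ or $h\le1$, any module of degree $d$ over an
indecomposable cycle will do, since $l(M)\ge\max\{1,d+2-g\}$ by Lemma
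\ref{Residual}. So let $r\ge1$ and $h\ge2$. By the same lemma, $M^\perp$ is a
$g^r_d$ whenever $M$ is a $g^{h-1}_{2g-2-d}$. This exchanges $r+1$ and $h$, so we
may assume $r+1\le h$. Then $(r+1)^2\le g$ and $d\ge\tau_r$, and it is enough to
find a module of degree at most $\tau_r$ with $l\ge r+1$.

For $r\ge2$ this follows from Lemmas \ref{Small} and \ref{Model}. For $r=1$ it
follows from Lemma \ref{Model} and \eqref{moore}, unless $G'$ is $K_{3,3}$, the
Petersen graph or the Heawood graph. These have girth $\tau_1+1$, and each of
their edges lies on a shortest circuit. If $G$ has a vertex $v$ of valency at
least four, take a shortest circuit through an edge of $T_v$ and use the last
statement of Lemma \ref{Model}. Otherwise all valencies are at most three. Then
\cite[Theorem 5.7]{FL}, which says that $\gon_1(G)\le\tau_1$, gives a module that
lies over an indecomposable cycle by Lemma \ref{Indec}.
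\end{proof}

\section{Gonality}\label{Go}

A short circuit gives a pencil of small degree. We first show that on a
trivalent graph every pencil of small degree gives a small cyclic cut.

\begin{lemma}\label{Lower}
A two-connected trivalent graph has $\gon_1(G)\ge\min\{\zeta(G),(g+2)/2\}$.
\end{lemma}

\begin{proof}
Let $M$ be a $g^1_d$ lying over $u$, and let $\Gamma\subseteq M_\emptyset$ be a
two-dimensional space containing $u$. Then $d(\Gamma)\le d$. Suppose a piece $P$
contains a circuit, and let $X$ be its set of inner vertices. The support of
$\Gamma(-P)$ avoids $X$, so $X$ is a cyclic cut, and $\pd X\le\nu(P)\le d$. If all
pieces are trees, Lemma \ref{Pieces} gives $3\le2d-(g-1)$.
\end{proof}

We now need trivalent graphs whose cyclic connectivity is as large as their
girth allows. We use the irregular Moore bound of N.\ Alon, S.\ Hoory and
N.\ Linial \cite{AHL} in the following form: a graph with average valency
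$a\ge2$ and girth at least $w$ has at least $(a-1)^{w/2-1}$ vertices. A sharper
form of part 2 of the next lemma is in \cite{LMR}. Call a set \emph{large} if it
has at least $2^{w/2-2}$ elements.

\begin{lemma}\label{Gap}
Let $w$ be sufficiently large, and let $X$ be a set of vertices in a trivalent
graph of girth at least $w$.
\begin{itemize}
\item[1.] If $\pd X\le3w$, then $|X|\le6w$ or $X$ is large.
\item[2.] If $\pd X<w$ and $X$ contains a circuit, then $X$ is large.
\end{itemize}
\end{lemma}

\begin{proof}
The graph induced on $X$ has average valency $a=3-\pd X/|X|$.

1. If $|X|>6w$ then $a\ge5/2$, so $|X|\ge(3/2)^{w/2-1}$. Hence
$a-1\ge2-3w(2/3)^{w/2-1}$, and a second application gives $|X|\ge2^{w/2-2}$.

2. We have $|X|\ge w>\pd X$, so $\beta(X)\ge2$ by \eqref{bd}. Thus $X$ contains
two disjoint circuits or a theta graph, and $|X|\ge3w/2-1$. Then $a\ge2.3$ and
$|X|\ge1.3^{w/2-1}>6w$, so part 1 applies.
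\end{proof}

The next proof combines an edge switching in the manner of P.\ Erd\H{o}s and
H.\ Sachs \cite{ES} with the minimal subgraph argument of W.\ Mader \cite{Ma}.

\begin{proposition}\label{Switch}
Let $w$ be sufficiently large and $n\ge250\,w^22^{w/2}$. If there is a trivalent
graph on $n$ vertices of girth at least $w$, then there is one which also has
$\zeta\ge w$.
\end{proposition}

\begin{proof}
Among all such graphs, connected or not, choose $G$ with $s=\zeta(G)$ maximal,
and then with the fewest cyclic cuts of size $s$. Suppose $s<w$. Let $A_0$ be a
cyclic cut of size $s$ with $|A_0|\le n/2$. It is large by Lemma \ref{Gap}. Let
$A\subseteq A_0$ be minimal among the large sets with $\pd A\le3w$. We claim that
\begin{equation}\label{unsplit}
\pd X\le w+1\quad\Longrightarrow\quad |A\cap X|\le6w\ \text{ or }\
|A\setminus X|\le6w .
\end{equation}
We may assume that both sets are non-empty. We have
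\[ \pd(A\cap X)+\pd(A\setminus X)\le\pd A+2\,\pd X\le6w, \]
so one of them has boundary at most $3w$. By minimality it is not large, and
Lemma \ref{Gap} gives the claim.

\medskip
\noindent\emph{The switch.}
Put $t=\lfloor w/2-\log_2(12w)\rfloor$. At most $3w(2^t-1)<|A|$ vertices of $A$
are within distance $t$ of $V\setminus A$. Choose $a\in A$ at distance at least
$t+1$ from $V\setminus A$, and a neighbour $a'$ of $a$.

A path from $a$ can first leave $A$ only after at least $t+1$ steps, and at one
of at most $3w$ vertices. So the number of vertices outside $A$ within distance
$w$ of $a$ is at most
\[ 3w\cdot3\cdot2^{w-t-1}\le108\,w^22^{w/2}<n/2-w. \]
Hence there is a vertex $b\notin A_0$, with no neighbour in $A_0$, at distance
more than $w$ from $a$. Let $b'$ be a neighbour of $b$. Form $G^*$ by replacing
the edges $aa'$, $bb'$ with $ab$, $a'b'$, and write $\pd^*$ for boundaries in
$G^*$.

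Every new circuit contains a path of $G$ from $\{a,a'\}$ to $\{b,b'\}$, or a path
of $G-aa'$ from $a$ to $a'$. Each such path has length at least $w-1$. So $G^*$
has girth at least $w$. Also $\pd^*A_0=s+2$.

\medskip
\noindent\emph{No new small cut appears.}
Let $X$ be a cyclic cut of $G^*$ with $\pd^*X\le s$. Both $X$ and its complement
are large, and $\pd X\le s+2\le w+1$. By \eqref{bd}, $X$ is a cyclic cut of $G$.
We show that $\pd X\le\pd^*X$.

Suppose not. An even number of the four pairs $aa'$, $a'b'$, $b'b$, $ba$ is
separated by $X$, so both $aa'$ and $bb'$ are. By \eqref{unsplit} we may assume
$|A\cap X|\le6w$, after replacing $X$ by its complement. Let $x$ be the one of
$a,a'$ which is in $X$, and let $Y_i$ be the ball of radius $i$ about $x$ in
$G|_X$. For $i\le t-1$ the set $Y_i$ lies in $A\cap X$ and induces a tree. Since
$|Y_{t-1}|\le6w<(3/2)^{t-1}$, there is an $i\le t-2$ with $2|Y_{i+1}|<3|Y_i|$.

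Exactly $|Y_{i+1}|-|Y_i|$ of the $|Y_i|+2$ edges leaving $Y_i$ stay in $X$. Hence
\[ \pd(X\setminus Y_i)=\pd X-(|Y_i|+2)+2(|Y_{i+1}|-|Y_i|)\le\pd X-3<s. \]
Both $X\setminus Y_i$ and its complement have more than $w$ vertices, so this is
a cyclic cut of $G$. That contradicts $\zeta(G)=s$.

Thus every cyclic cut of $G^*$ of size at most $s$ has size exactly $s$, and is
a cyclic cut of $G$ of size $s$. Since $A_0$ is not among them, we have
contradicted the choice of $G$.
\end{proof}

Erd\H{o}s and Sachs \cite{ES} showed that $w(g)\ge\log_2g-O(1)$ for all $g$, and
A.\ Weiss \cite{We} that $w(g)\ge(\frac43-o(1))\log_2g$ for infinitely many $g$.

\begin{theorem}\label{Gonality}
For all $g\ge2$ we have $\gamma_1(g)\le w(g)\le2\log_2g$. For all sufficiently
large $g$,
\[ \gamma_1(g)\ge\min\bigl\{w(g),\
\lfloor2\log_2g-4\log_2\log_2g\rfloor-20\bigr\}. \]
In particular $0\le w(g)-\gamma_1(g)\le4\log_2\log_2g+21$, so
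$\gamma_1(g)\sim w(g)$, and $\gamma_1(g)\ge(\frac43-o(1))\log_2g$ for infinitely
many $g$.
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{Model} applied to a shortest circuit of a
trivalent model. Let $w$ be the minimum in the statement. It tends to infinity
with $g$, and
\[ 250\,w^22^{w/2}\le250\cdot4(\log_2g)^2\cdot\frac{g}{1024(\log_2g)^2}\le2g-2. \]
Proposition \ref{Switch} gives a trivalent graph on $2g-2$ vertices with
$\zeta\ge w$. It is two-connected of genus $g$, and has gonality at least $w$ by
Lemma \ref{Lower}.
\end{proof}

\section{Higher rank}\label{Hi}

In this section all implied constants are absolute. The upper bound again comes
from a small subgraph.

\begin{lemma}\label{Roots}
Let $r\ge1$ and let $L=\log_2(n/r)$ be sufficiently large. Every trivalent
multigraph on $n$ vertices has a set $U$ with $\beta(U)\ge r$ and
$|U|\le(r+1)(L+2\log_2L+O(1))$.
\end{lemma}

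\begin{proof}
Put $m=2+\lfloor r/L\rfloor$ and $q=r+m-1$. Then $m\le q\le3r$ and
$q\le(r+1)(1+1/L)$. Let $\rho$ be the least integer with $4^\rho\ge4qn/m^2$. Then
$4^\rho<16qn/m^2\le48L^2n/r$, so
\[ 2\rho+2\le L+2\log_2L+8,\qquad m2^\rho\le7\sqrt{rn}. \]
It is enough to find $U$ with at most $q(2\rho+2)$ vertices.

Take a maximal family of disjoint circuits of length at most $2\rho+2$. If it
has at least $r$ members we are done, so assume it has fewer. For an edge $e$
let $B_e$ be the set of vertices within distance $\rho$ of an end of $e$. If
$B_e$ does not induce a tree, it contains a circuit of length at most $2\rho+2$,
and so meets the family. This happens for
$O(r\rho2^\rho)=O(nL^22^{-L/2})$ edges. Hence $B_e$ induces a tree for at least
$n$ of the $3n/2$ edges. Such a tree has fewer than $2^{\rho+2}$ vertices, with
$2^\rho$ leaves on each side of $e$.

Choose a random set $R$ of $m$ vertices. For such an edge $e$, the probability
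that $R\cap B_e$ consists of exactly one leaf on each side is at least
\[ 4^\rho\,\frac{m(m-1)}{n(n-1)}\Bigl(1-\frac{m2^{\rho+2}}{n-2}\Bigr)
\ge\frac{4^\rho m^2}{4n^2}\ge\frac qn . \]
So for some $R$ there are $q$ edges with both ends at distance exactly $\rho$
from $R$. None of them belongs to a breadth-first forest rooted in $R$. Take
these edges together with the paths in the forest from their ends to $R$. This
subgraph has at most $q(2\rho+2)$ vertices. It is obtained by adding $q$ edges
to a forest with at most $m$ components, so it has $\beta\ge q-(m-1)=r$.
\end{proof}

For the lower bound we use the local lemma for random matchings, due to L.\ Lu
and L.\ Sz\'ekely \cite{LS}, who applied it to the girth of regular graphs.
Consider a uniformly random perfect matching of a finite set, and a family of
partial matchings $A$. Let $\Pr(A)$ be the probability that the matching
contains $A$. Suppose there are numbers $0\le x_A<1$ with
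\[ \Pr(A)\le x_A\prod_{A'}(1-x_{A'}), \]
the product being over those $A'$ for which $A\cup A'$ is not a matching. Then
with probability at least $\prod_A(1-x_A)$ the matching contains no member of
the family.

Put $\lambda(x)=\log_2x-10\log_2\log_2x$. We fix a sufficiently small $\delta>0$.
In particular $\lambda$ is increasing and at least $4$ for $x\ge1/\delta$.

\begin{lemma}\label{Random}
There is an $\eta>0$ such that for all large even $n$ there is a two-connected
trivalent graph on $n$ vertices with the following properties.
\begin{itemize}
\item[1.] A subgraph $H$ with $1\le b=\beta(H)\le\delta n$ has at least
$b\,\lambda(n/b)$ vertices.
\item[2.] $\pd X\ge\eta|X|$ whenever $|X|\le n/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each vertex three half-edges and match these at random. A given set of $j$
disjoint pairs occurs with probability $\prod_{i=1}^j(3n-2i+1)^{-1}$. Call a
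partial matching $A$ \emph{dense} if the multigraph formed by its edges is
connected, has all valencies at least two, has $\beta=b\le\delta n$, and has
$v\le b\,\lambda(n/b)$ vertices. Put $L=L_b=\log_2(n/b)$, so that $v\le Lb$ and
$v+b\le n$.

\medskip
\noindent\emph{Counting dense matchings.}
Fix $b$, $v$ and a vertex $y$. We bound the sum of $\Pr(A)$ over the dense $A$
through $y$ with these invariants. Choose a spanning tree of $A$ rooted at $y$.
Each leaf other than $y$ is an end of one of the $b$ remaining edges. So apart
from $y$ there are at most $2b$ leaves, and at most $2b$ vertices with two
children. List the vertices in depth-first order. The shape of the tree is given
by the half-edges used at $y$, the positions of these two kinds of vertices, and
the outgoing half-edge at each vertex with one child. The number of shapes is
therefore at most
\[ 8\cdot2^v\Bigl(\sum_{j\le2b}\tbinom vj\Bigr)^2\le8\cdot2^v(eL/2)^{4b}. \]
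When $i$ vertices have been placed, the half-edge by which the next one is
entered can be chosen in $3(n-i)\le3n-2i+1$ ways. This is cancelled by the
probability of the new edge. The remaining $b$ edges can be chosen in at most
$(v+2)^{2b}/b!\le(4eL^2b)^b$ ways, and each contributes a factor at most $1/n$ to
the probability. Since $2^v\le(n/b)^bL^{-10b}$, the sum is at most
$8(40L^{-4})^b$.

Put $x_A=e^b\Pr(A)$. The sum of $x_A$ over all dense $A$ through a given vertex
is at most
\[ \sigma=\sum_{1\le b\le\delta n}8bL_b\,(110L_b^{-4})^b=O((\log n)^{-3}). \]
Indeed $L_b\ge\frac12\log_2n$ for $b\le\sqrt n$, and for larger $b$ we use
$110L_b^{-4}\le\frac12$.

If $A\cup A'$ is not a matching, then $A$ and $A'$ share a vertex. As
$v\le b\log_2n$, we get $\prod_{A'}(1-x_{A'})\ge e^{-2v\sigma}\ge e^{-b}$. By the
local lemma, with probability at least $e^{-2n\sigma}=e^{-o(n)}$ no dense $A$
occurs.

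\medskip
\noindent\emph{Large sets.}
This is the calculation of B.\ Bollob\'as \cite{Bo}. For $|X|=m$ the probability
that $\pd X=j$ is
\[ 2^j\binom{3n/2}{j,\ (3m-j)/2,\ (3n-3m-j)/2}\Big/\binom{3n}{3m}. \]
Let $\delta n\le m\le n/2$ and $j\le\eta n$, and let $h$ be the entropy function
with natural logarithms. By Stirling's formula this probability is at most
$\exp(-\frac32nh(m/n)+\varepsilon n)$, where $\varepsilon\to0$ as $\eta\to0$ and
$n\to\infty$. There are at most $\exp(nh(m/n))$ sets $X$ of size $m$. So for a
small fixed $\eta\le\frac12$, the probability that some such $X$ has
$\pd X\le\eta n$ is at most $\exp(-nh(\delta)/4)$.

\medskip
Hence there is a multigraph with no dense $A$ and no such $X$. It is simple,
since loops and double edges are dense. To get 1, delete leaves from $H$
repeatedly, and sum over the remaining components with $\beta\ge1$, using that
$\lambda$ is increasing. If $1\le|X|\le\delta n$, then 1 gives
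$\beta(X)\le|X|/4$, so $\pd X\ge|X|/2+2$ by \eqref{bd}. This proves 2. It also
shows that every cut has at least two edges, so the graph is two-connected.
\end{proof}

\begin{theorem}\label{Rank}
There is a constant $C$ such that for all $r\ge1$ and $g\ge Cr$, with
$\Lambda=\log_2(g/r)$,
\[ r(\Lambda-C\log\Lambda)\ \le\ \gamma_r(g)\ \le\ (r+1)(\Lambda+C\log\Lambda). \]
Moreover $\gamma_r(g)$ is within constant factors of $r\log(2g/r)$ in the whole
range $1\le r\le g-1$.
\end{theorem}

\begin{proof}
Put $n=2g-2$. The upper bound follows from Lemmas \ref{Roots} and \ref{Model}.

For the lower bound take the graph of Lemma \ref{Random}, and let $M$ be a
$g^r_d$ on it, lying over $u$. We may assume $d\le r\log_2(n/r)$, so that
$d+3d/\eta\le\delta n$ when $C$ is large. Let $D$ be the set of the $d$ vertices
with $\dim M_v=2$. The boundaries of the components of $G-D$ add up to at most
$3d$. So the components with at most $n/2$ vertices have at most $3d/\eta$
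vertices in all, and one component $P$ contains all but at most $\delta n$
vertices of $G$.

On the edges meeting $P$, each cycle of $M_\emptyset$ is a multiple of $u$. The
cycles which vanish there form a space of dimension at least $r$. Its support
$H$ avoids $P$, so $r\le b=\beta(H)\le\delta n$. At a vertex outside $D$, a cycle
of $M_\emptyset$ vanishes on all three edges or on none. Hence the vertices of
valency two in $H$ lie in $D$. Their number is
$3|V(H)|-2|E(H)|\ge|V(H)|-2b$. Thus
\[ d\ge b(\lambda(n/b)-2)\ge r(\lambda(n/r)-2). \]
The last step holds because the derivative in $b$ is
$\lambda(x)-2-x\lambda'(x)>0$, where $x=n/b$. This proves the lower bound.

When $g/r$ is bounded we use $r\le\gamma_r(g)\le2g-2$. Here the first inequality
holds since $M_\emptyset/ku$ embeds in $\bigoplus_vM_v/ku_v$.
\end{proof}

\section{Clifford's theorem}\label{Cl}

In this section $G$ is two-connected and trivalent, and $\zeta=\zeta(G)$.

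\subsection{Definitions}
For a special effective module $M$ put
\[ \Cliff(M)=\deg M-2\,l(M)+2. \]
By Lemma \ref{Residual} we have $\Cliff(M^\perp)=\Cliff(M)$. As for curves, the
\emph{Clifford index} $\Cliff(G)$ is the minimum of $\Cliff(M)$ over the special
effective modules with $l(M)\ge2$ and $l(\omega_M)\ge2$.

The Clifford theorem of \cite[Corollary 6.5]{FL} says that
$d(\Gamma)+2\ge2\dim\Gamma$ for a cycle system whose support is two-connected
with valencies at most three. The components of the support of a cycle system on
$G$ have no bridges, and so are two-connected. If there are $b$ of them,
restriction to each component therefore gives
\begin{equation}\label{cliff}
d(\Gamma)\ge2(\dim\Gamma-b).
\end{equation}

\subsection{Sharp versions of Clifford's theorem}
We state the result first for cycle systems and then for modules.

\begin{theorem}\label{Systems}
Let $\Gamma$ be a cycle system with support $G$, of dimension $r+1\ge2$, with
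$d(\Gamma)\le g-1$. Then
\[ d(\Gamma)-2r\ge\min\bigl\{\zeta-2,\ \lfloor(g-1)/2\rfloor\bigr\}. \]
\end{theorem}

\begin{theorem}\label{Index}
Let $G$ be a two-connected trivalent graph of genus $g\ge4$. Then
\[ \Cliff(G)=\min\bigl\{\zeta(G)-2,\ \lfloor(g-1)/2\rfloor\bigr\}. \]
\end{theorem}

A module with $\Cliff(M)=0$ and $l(M)=1$ has degree zero. Applying this to $M$
and to $M^\perp$ we get the case of equality in Clifford's theorem.

\begin{corollary}
For $g\ge4$, there is a special effective module other than $k[G]$ and
$\omega_{k[G]}$ with $\deg M+2=2\,l(M)$ if and only if $G$ has an edge cut of
size two.
\end{corollary}

\subsection{The proofs}
As in \cite{FL} we pass to the cycles vanishing on an edge. The new point is
that this can be repeated so that each step after the first lowers the degree by
at least four.

\begin{proof}[Proof of Theorem \ref{Systems}]
Put $d=d(\Gamma)$ and $c=d-2r$. We assume $c\le\zeta-3$ and prove that
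$2c\ge g-2$. Note that $c\ge0$ by \eqref{cliff}, so $\zeta\ge3$.

Let $\Gamma'\subseteq\Gamma$ be a cycle system of codimension $t$, whose support
has $b$ components. Call the vertices of $D(\Gamma)\setminus D(\Gamma')$
\emph{lost}, and let $\mu(\Gamma')=d-d(\Gamma')$ be their number. Then
\eqref{cliff} for $\Gamma'$ reads
\begin{equation}\label{lost}
c\ge\mu(\Gamma')+2-2t-2b.
\end{equation}
At a vertex outside $D(\Gamma)$, a cycle of $\Gamma$ vanishes on all three edges
or on none. So every vertex of valency two in the support of $\Gamma'$ is lost.
If a component of this support is disjoint from some circuit of $G$, its
vertices form a cyclic cut. It then has at least $\zeta$ vertices of valency two.

We construct a chain $\Gamma=\Gamma^0\supset\Gamma^1\supset\dots\supset\Gamma^{r-1}$
with $\Gamma^t$ of codimension $t$. Writing $d_t=d(\Gamma^t)$ and
$\chi_t=\chi(\Gamma^t)$, we require:
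\begin{itemize}
\item[i)] the support of $\Gamma^t$ is connected;
\item[ii)] $\mu(\Gamma^t)\ge4t-1$;
\item[iii)] $\chi_t-d_t\ge t$;
\item[iv)] $2d_t-\chi_t\le2d-(g-1)-4t$.
\end{itemize}
These hold for $t=0$, since $\chi_0=g-1\ge d$. Suppose they hold for some
$t\le r-1$. By \eqref{lost} we have $c\ge2t-1$. Let $P$ be any piece of
$\Gamma^t$ and put $\Gamma'=\Gamma^t(-P)$. This is non-zero, of codimension $t+1$.

\medskip
\noindent\emph{The support of $\Gamma'$ is connected.}
If it has $b\ge2$ components, then $\zeta$ is finite and
$\mu(\Gamma')\ge b\zeta$. Now \eqref{lost} gives
\[ c\ge b(\zeta-2)-2t\ge2\zeta-4-(c+1). \]
So $2c\ge2\zeta-5$, contrary to assumption.

\medskip
\noindent\emph{The piece $P$ is a tree.}
Suppose it contains a circuit. Let $X$ be its set of inner vertices, and let $a$
of these have valency two in the support of $\Gamma^t$. The support of $\Gamma'$
avoids $X$, so $X$ is a cyclic cut, and
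\[ a+\nu(P)\ge\pd X\ge\zeta. \]
The support of $\Gamma'$ also has at least $\zeta$ vertices of valency two. These
and the $a$ vertices in $X$ are lost for $\Gamma'$, so $\mu(\Gamma')\ge a+\zeta$.
The leaves of $P$ are lost for $\Gamma'$ but not for $\Gamma^t$, so
$\mu(\Gamma')\ge\nu(P)+4t-1$. Adding these we get
$2\mu(\Gamma')\ge2\zeta+4t-1$, that is $\mu(\Gamma')\ge\zeta+2t$. Then
\eqref{lost} gives $c\ge\zeta-2$, again a contradiction.

\medskip
Lemma \ref{Pieces} now applies to $\Gamma^t$. Suppose $t<r-1$. By iii) the number
of pieces is $2d_t-\chi_t\le d_t-t$, and they have $3d_t$ leaves in all. So we can
choose $P$ with $\nu(P)\ge3$, and with $\nu(P)\ge4$ if $t\ge1$. Put
$\Gamma^{t+1}=\Gamma^t(-P)$. We have shown i), and ii) follows from
$\mu(\Gamma^0)=0$ and the choice of $P$. With $\Delta=d_t-d_{t+1}\ge3$ we have
$\chi_t-\chi_{t+1}\le\Delta-1$, which gives iii). It also shows that
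$2d_t-\chi_t$ drops by at least $\Delta+1\ge4$, which gives iv).

Finally $\Gamma^{r-1}$ has at least three pieces. By iv),
\[ 3\le2d-(g-1)-4(r-1), \]
and this says that $2c\ge g-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Index}]
Let $M$ be special and effective with $l(M)\ge2$ and $l(M^\perp)\ge2$. Replacing
$M$ by $M^\perp$ if necessary, we may assume $\deg M\le g-1$. As
$d(M_\emptyset)\le\deg M$, Theorem \ref{Systems} gives the lower bound.

By Theorem \ref{Existence} there is a $g^1_d$ with
$d=\lfloor(g+3)/2\rfloor\le g-1$. It has $l(M^\perp)\ge l(M)\ge2$ and
$\Cliff(M)\le\lfloor(g-1)/2\rfloor$.

Now let $X$ be a cyclic cut of size $\zeta$, and $u$ a cycle with support $G$.
Put $M_v=Z_v$ for $v\in X$, and $M_v=ku_v$ otherwise. This is the analogue of the
line bundle attached to a decomposition of a curve in \cite{Fr}. We have
$\deg M=|X|$ and $l(M)\ge\beta(X)+1\ge2$. The module $M^\perp$ is obtained in the
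same way from $V\setminus X$, so $l(M^\perp)\ge2$. By \eqref{bd},
$\Cliff(M)\le|X|-2\beta(X)\le\zeta-2$.
\end{proof}

\begin{remark}\label{Open}
We expect that $\gamma_1(g)=\min\{w(g),\lfloor(g+3)/2\rfloor\}$ for every $g$.
For large $g$, Theorem \ref{Gonality} leaves this open only when $w(g)$ is within
$4\log_2\log_2g+21$ of the Moore bound $2\log_2g$. In that range our switching
argument does not find two vertices far enough apart, and the question is close
to the conjecture of \cite{LMR} on the cyclic connectivity of cages. For fixed
$r$, Theorem \ref{Rank} determines the coefficient of $\log_2g$ only between $r$
and $r+1$.

Theorem \ref{Index} concerns trivalent graphs only. The last remark of \cite{FL}
asks whether a suitable Clifford index of the graph can be read off from the
minimal free resolution of the canonical graph curve. For the index used here,
Theorem \ref{Index} turns this into a question about edge cuts, of the kind posed
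by Bayer and Eisenbud \cite{BE} and settled by them for planar graphs. We have
not proved anything about the resolution itself.
\end{remark}

\end{document}
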